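\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\add}{\operatorname{add}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rhom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\orb}{\mathcal{C}^{orb}}
\newcommand{\cb}{\overline{\mathcal{C}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ten}{\otimes}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
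\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\begin{document}
\title[Orbits and rigid objects in integral cluster categories]{Orbit categories and rigid objects in integral cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be an acyclic quiver with at least one arrow and $R$ a commutative ring. We prove that the cluster category of $RQ$ coincides with the orbit category if and only if $R$ is von Neumann regular. For all other rings, the orbit category has no triangulated structure. This corrects a theorem of Keller and Scherotzke on principal ideal domains. We then show that their classification of rigid objects and the transitivity of mutation hold nevertheless, and extend to regular rings of any dimension and characteristic. The classification fails over some Gorenstein rings.
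\end{abstract}

\maketitle

\section{Introduction}

The cluster category of an acyclic quiver $Q$ over a field was defined in \cite{BMRRT} as the orbit category of the bounded derived category under $\Sigma^{-2}S$, where $S$ is the Serre functor. It is triangulated by \cite{Keller05}, and by \cite{Amiot} it is a triangle quotient of the perfect derived category of the Ginzburg dg algebra.

Both constructions make sense over a commutative ring $R$. They yield an orbit category $\orb_{RQ}$, a triangulated category $\cc_{RQ}$ and a fully faithful functor
\[
\orb_{RQ}\longrightarrow \cc_{RQ}.
\]
The case $R=\Z$ was introduced for the study of quantum cluster algebras in Keller's appendix to \cite{Qin}, where it is suspected that the orbit category is not triangulated in general. Keller and Scherotzke \cite{KS} later stated two main results for a principal ideal domain $R$. The first is that the above functor is an equivalence. The second is that the indecomposable rigid objects of $\cc_{RQ}$, and their mutations, are the same as over a field. Since then, Crawley-Boevey \cite{CB23} has extended his classification \cite{CB96} of rigid $RQ$-lattices to all commutative rings, and Iyama and Kimura \cite{IK} have classified the two-term presilting complexes of $RQ$ over noetherian rings. We ask for which rings the two statements of \cite{KS} hold.

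For the first statement, the answer is Theorem~\ref{main}. \emph{If $Q$ has an arrow and $R$ is any commutative ring, the functor is an equivalence if and only if $R$ is von Neumann regular. In all other cases, it is not even dense up to direct summands, and $\orb_{RQ}$ admits no triangulated structure.} In particular, Theorem~5.10 of \cite{KS} is false for every such quiver and every principal ideal domain which is not a field. The simplest counterexample is for $R=\Z$ and $Q$ of type $A_2$: it is the cone of $2-u$, where $u$ is the sum of the five arrows of the Auslander--Reiten pentagon. We locate the error in Remark~\ref{error}.

The same error affects the proof of the second statement, but this statement turns out to be true in much greater generality. Over any noetherian ring, each rigid object is a direct summand of an object of the orbit category (Theorem~\ref{gradable}). From this we deduce Theorem~\ref{classification}. \emph{Over a regular ring with connected spectrum, each rigid object of $\cc_{RQ}$ is uniquely a sum $\bigoplus (T_i)_R\ten_R M_i$, where the $M_i$ are finitely generated projective $R$-modules and the $T_i$ are the integral forms of the indecomposable rigid objects over a field.} In contrast to \cite{CB23} and \cite{IK}, no bound on the projective dimension is imposed. Such a bound makes $\Ext^1$ commute with base change; here the main difficulty is to prove that rigidity passes to the residue fields. Example~\ref{singular} shows that the theorem does not extend to all noetherian rings. We do not determine the singular rings for which it holds.

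In the second section, we describe $\cc_{RQ}$ by a dg algebra with an additional grading. In the third, we twist by this grading to recognize the summands of objects of the orbit category. The use of such twists to show that rigid modules are gradable comes from \cite{KMV} and \cite{AO}, where the ground ring is a field. In the fourth section, we construct objects outside the orbit category. The fifth section contains a variant of the Tor-rigidity arguments of Lichtenbaum \cite{Li} and Dao \cite{Dao}. We apply it to rigid objects in the sixth section, and treat mutation in the last one.

\section{The integral cluster category}

Ground rings are commutative and non-zero, and modules are right modules. Let $Q$ be a finite acyclic quiver and $A=\Z Q$. A subscript $R$ denotes derived extension of scalars to $R$. An object $X$ of a triangulated category is \emph{rigid} if $\Hom(X,\Sigma X)=0$.

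The functor $S=?\ten^L_{A_R}\Hom_R(A_R,R)$ is an autoequivalence of $\per(A_R)$, and for perfect $Y,Z$ we have
\begin{equation}\label{serre}
\rhom_R(\rhom(Y,Z),R)\cong\rhom(Z,SY).
\end{equation}
Let $\Theta=\Sigma^2\rhom_{A^e}(A,A^e)$, represented by a complex of finitely generated projective bimodules in degrees $-2$ and $-1$. Tensoring with $\Theta$ gives the autoequivalence $F=\Sigma^2S^{-1}$. The tensor algebra $\Gamma=T_A(\Theta)$ is a model of the Ginzburg dg algebra of $Q$ with zero potential \cite[6.3]{Keller11}. We call the tensor degree on $\Gamma$ the \emph{weight}. As in \cite{KS}, put
\[
\orb_{RQ}=\per(A_R)/F,\qquad \cc_{RQ}=\per(\Gamma_R)/D_{\per(R)}(\Gamma_R).
\]
Here $D_{\per(R)}(\Gamma_R)$ consists of the dg modules which are perfect over $R$. It is contained in $\per(\Gamma_R)$ because $\Gamma_R$ is homologically smooth. Let $\cb_{RQ}$ be the idempotent completion of $\cc_{RQ}$. Over a field, these three categories agree \cite{Amiot, BMRRT, Keller05}.

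The following is a form of the embedding theorem \cite[4.1]{KS}. We recall the argument, keeping track of weights.

\begin{prop}\label{model}
There is a weight-graded dg ring $B=\bigoplus_{i\in\Z}B^{(i)}$, whose components are free abelian groups, and a weight-preserving morphism $\Gamma\to B$ such that:

(1) For each $R$, the functor $?\ten^L_{\Gamma_R}B_R$ induces an equivalence $\cb_{RQ}\to\per(B_R)$.

(2) The maps $A\to B^{(0)}$, $\Theta\ten_AB^{(i)}\to B^{(i+1)}$ and $B^{(i)}\ten^L_AB^{(j)}\to B^{(i+j)}$ are quasi-isomorphisms.
\end{prop}

\begin{proof}
Let $Y\in D_{\per(R)}(\Gamma_R)$. We have $\Gamma^{\ge N}=\Theta^{\ten N}\ten_A\Gamma$, and $\Theta^{\ten N}$ is a complex of projectives in degrees $\le -N$. Hence $\Hom(\Gamma_R^{\ge N},\Sigma^jY)=0$ for fixed $j$ and large $N$. Since $Y$ is perfect over $\Gamma_R$, the morphism $Y\ten^L_{\Gamma_R}\Gamma_R^{\ge N}\to Y$ also vanishes for large $N$. So $Y$ is a summand of $Y\ten^L_{\Gamma_R}(\Gamma_R/\Gamma_R^{\ge N})$. It follows that $D_{\per(R)}(\Gamma_R)$ is the thick subcategory generated by $A_R$.

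Consider the dg category formed by the two dg $\Gamma$-modules $\Gamma$ and $\cone(\Theta\ten_A\Gamma\to\Gamma)$. The second is a resolution of $A$. Take the Drinfeld quotient by this object, and let $B$ be the endomorphism dg ring of $\Gamma$ in the quotient. All morphism complexes involved are weight-graded complexes of free abelian groups, and the construction commutes with extension of scalars. Thus (1) follows from \cite[3.4]{Drinfeld}.

By the vanishing above, the inclusions $\Gamma^{\ge N}\to\Gamma$ are cofinal among the morphisms to $\Gamma$ whose cone is perfect over $\Z$. Therefore
\[
H^*(B)=\colim_N\bigoplus_{j\ge0}\Hom^*_{D(A)}(F^NA,F^jA),
\]
where the $j$th summand has weight $j-N$ and the transition maps are given by $F$. So $A\to B^{(0)}$ is a quasi-isomorphism. The map $\Theta\ten_AB\to B$ is one because $A$ vanishes in the quotient. As $\Theta$ is invertible, the last assertion follows from the case $i=0$ by ascending and descending induction.
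\end{proof}

We identify $\cb_{RQ}$ with $\per(B_R)$ and put $\pi=?\ten^L_{A_R}B_R$. For $Y,Z\in\per(A_R)$ we obtain
\begin{equation}\label{hom}
\Hom(\pi Y,\pi Z)=\bigoplus_{i\in\Z}\Hom(Y,F^iZ),
\end{equation}
the $i$th summand being the part of weight $i$. We regard $\orb_{RQ}$ as the full subcategory of the objects isomorphic to some $\pi Z$ with $Z$ perfect, and write $\add(\orb_{RQ})$ for its closure under summands in $\cb_{RQ}$.

\begin{lemma}\label{free}
Each group $H^j(B)$ is free of finite rank, and $H^0(B)=A$.
\end{lemma}

\begin{proof}
The complex $e_aB^{(i)}\cong F^i(e_aA)$ is perfect over $\Z$ for each vertex $a$. Over a field $k$ it becomes an indecomposable object of $D^b(kQ)$, so that its cohomology lies in a single degree. This degree is $\le -i$ if $i>0$ and $\ge -i$ if $i<0$. Torsion in the integral cohomology would produce cohomology in two adjacent degrees over some prime field. The claims follow.
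\end{proof}

Let $\Lambda$ be $A$ or $B$, and let $X,Y\in\per(\Lambda_R)$. By reduction to $X=Y=\Lambda_R$, one sees that $\rhom(X,Y)$ commutes with derived extension of scalars. In particular, an isomorphism between $X$ and $Y$ over $R_\p$ extends to a neighbourhood of $\p$. In the same way, Lemma~\ref{free} shows that if $R$ is noetherian, then $H^j(\rhom(X,Y)\ten^L_RN)$ is finitely generated for each finitely generated $R$-module $N$. The next lemma is a case of Nakayama's lemma for half-exact functors \cite{OB}.

\begin{lemma}\label{nakayama}
Let $(R,\m,k)$ be noetherian local and $X,Y\in\per(\Lambda_R)$.

(1) If $\Hom(X_k,\Sigma Y_k)=0$, then $\Hom(X,\Sigma Y)=0$ and each morphism $X_k\to Y_k$ lifts to a morphism $X\to Y$.

(2) A morphism $X\to Y$ which becomes invertible over $k$ is invertible.
\end{lemma}

\begin{proof}
Put $G(N)=H^1(\rhom(X,Y)\ten^L_RN)$, so that $G(k)=0$. We show by induction on $\dim N$ that $G$ vanishes on all finitely generated $N$. It suffices to treat $N=R/\p$ with $\p\ne\m$. For $x\in\m\setminus\p$ we have $G(N/xN)=0$, so $G(N)=xG(N)$ and $G(N)=0$. The cases $N=R$ and $N=\m$ give (1). For (2), apply (1) to the pair $(K,\Sigma^{-1}K)$, where $K$ is the cone.
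\end{proof}

\section{The image of the orbit category}

Put $R_t=R[t,t^{-1}]$. For a dg $B_R$-module $X$, let $X^t$ be the complex $X\ten_RR_t$ with the action
\[
(x\ten t^j)\,b=xb\ten t^{j-i},\qquad b\in B^{(i)}.
\]
This defines a triangle functor $D(B_R)\to D(B_{R_t})$. There is an exact sequence of dg $B_R$-modules
\begin{equation}\label{seq}
0\longrightarrow X^t\xrightarrow{\;t-1\;}X^t\longrightarrow X\longrightarrow0,
\end{equation}
which is split over $A_R$ by $x\mapsto x\ten1$. For $Z\in\per(A_R)$, multiplication by $t^{-i}$ in weight $i$ gives an isomorphism $(\pi Z)_{R_t}\cong(\pi Z)^t$, which specializes to the identity at $t=1$. Under these isomorphisms, a morphism $g$ of weight $w$ satisfies
\[
g^t=t^wg.
\]
In particular, $X^t$ is perfect over $B_{R_t}$ if $X$ is perfect over $B_R$.

\begin{lemma}\label{colimit}
As a dg $B_R$-module, $X^t$ is quasi-isomorphic to a filtered colimit of dg modules belonging to $\orb_{RQ}$.
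\end{lemma}

\begin{proof}
The splitting of \eqref{seq} induces a morphism $X\ten^L_{A_R}B_R\to X^t$. It is the direct sum of the multiplication maps $X\ten^L_{A_R}B_R^{(i)}\to X$. By Proposition~\ref{model}, these are invertible for $X=B_R$, hence for all $X$. Now write a semi-free resolution of $X$ over $A_R$ as the union of its finitely generated semi-free submodules.
\end{proof}

\begin{prop}\label{criterion}
For $X\in\cb_{RQ}$, the following are equivalent:

(1) $X$ lies in $\add(\orb_{RQ})$;

(2) some morphism $\phi:X_{R_t}\to X^t$ specializes to the identity at $t=1$;

(3) the morphism $X^t\to X$ has a section in $D(B_R)$.
\end{prop}

\begin{proof}
Condition (2) holds for $\pi Z$ and passes to summands. It is equivalent to (3) by adjunction. Since $X$ is perfect, a section $X\to X^t$ factors through an object of $\orb_{RQ}$ by Lemma~\ref{colimit}.
\end{proof}

\begin{theo}\label{gradable}
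If $R$ is noetherian, each rigid object $X$ of $\cb_{RQ}$ lies in $\add(\orb_{RQ})$. If $R$ is moreover complete local, then $X$ lies in $\orb_{RQ}$.
\end{theo}

\begin{proof}
The $R_t$-modules
\[
M^j=\Hom_{D(B_R)}(X,\Sigma^jX^t)=\Hom_{D(B_{R_t})}(X_{R_t},\Sigma^jX^t)
\]
are finitely generated. From \eqref{seq} we get an exact sequence
\[
M^0\longrightarrow\End(X)\longrightarrow M^1\xrightarrow{\;t-1\;}M^1\longrightarrow\Hom(X,\Sigma X)=0.
\]
A surjective endomorphism of a noetherian module is injective. So the identity of $X$ lifts to $M^0$, and Proposition~\ref{criterion} applies.

If $R$ is complete local, then $\per(A_R)$ is a Krull--Schmidt category. It therefore suffices to show that $\End(\pi Z)$ is local if $\End(Z)$ is. This algebra is finite over $R$, so its homogeneous elements of non-zero weight are nilpotent. Hence a product involving one of them is not a unit of $\End(Z)$, and together with the radical of $\End(Z)$ they span an ideal. The quotient is a division ring. Modulo the maximal ideal of $R$, this ideal is spanned by nilpotent elements, so it is nilpotent by Wedderburn's theorem. Thus it is the radical.
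\end{proof}

In the next statement, the triangulated structure need not be compatible with $\pi$ or with $\Sigma$.

\begin{prop}\label{exotic}
If the additive category $\orb_{RQ}$ admits a triangulated structure, then $\add(\orb_{RQ})=\cb_{RQ}$.
\end{prop}

\begin{proof}
Fix such a structure. For $X\in D(B_R)$, let $h_X$ be the restriction of $\Hom(?,X)$ to $\orb_{RQ}$. By Lemma~\ref{colimit}, $h_{X^t}$ is a filtered colimit of representable functors, so it takes the triangles of the fixed structure to long exact sequences. Since \eqref{seq} splits over $A_R$, the sequence
\[
0\to h_{X^t}\to h_{X^t}\to h_X\to0
\]
is exact. Hence $h_X$ also takes these triangles to long exact sequences.

Let $X$ be the cone in $\cb_{RQ}$ of a morphism of $\orb_{RQ}$. As $\orb_{RQ}$ has weak kernels, the finitely presented functors on it are closed under kernels, cokernels and extensions. So there is a presentation $h_{Z_1}\to h_{Z_0}\to h_X\to0$ with $Z_0,Z_1\in\orb_{RQ}$. Form a triangle $Z_1\to Z_0\to Z$ in the fixed structure. Then $h_{Z_0}\to h_Z$ factors through $h_X$, and by the first paragraph $Z_0\to X$ factors through a morphism $r:Z\to X$. Thus $h_r$ is a split epimorphism. The resulting idempotent of $Z$ defines a summand $X'$ such that $r$ induces an isomorphism $h_{X'}\to h_X$. Evaluating on the shifts of $B_R$, we find that $X'\cong X$.

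The cone of a morphism of $\add(\orb_{RQ})$ is a summand of such an $X$. So $\add(\orb_{RQ})$ is a thick subcategory, and it contains $B_R$.
\end{proof}

\section{Objects outside the orbit category}

Assume that $Q$ has an arrow. Choose a non-isolated vertex $a$ such that $P=e_aA$ has rank one. There is an exact sequence
\[
0\longrightarrow P\xrightarrow{\;\omega\;}SP\longrightarrow\bigoplus_\gamma SP_\gamma\longrightarrow0,
\]
where $\gamma$ runs through the arrows at $a$ and $P_\gamma$ is the indecomposable projective at the other end of $\gamma$. Applying $S^{-1}$, we get a triangle
\[
P\longrightarrow\bigoplus_\gamma P_\gamma\longrightarrow\Sigma^{-1}FP\longrightarrow\Sigma P,
\]
which becomes an Auslander--Reiten triangle over each field. Fix $P'=P_\gamma$, and let $\alpha:P\to P'$ and $\beta:P'\to\Sigma^{-1}FP$ be the corresponding components. Over each field, the morphisms $\alpha$, $\beta$ and $\omega:P\to\Sigma^2F^{-1}P$ are non-zero and non-invertible. Omitting $\pi$, we obtain a cycle in $\orb_{\Z Q}$:
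\[
P\xrightarrow{\alpha}P'\xrightarrow{\beta}\Sigma^{-1}P\xrightarrow{\alpha}\Sigma^{-1}P'\xrightarrow{\beta}\Sigma^{-2}P\xrightarrow{\omega}P.
\]
Denote its arrows by $u_i:Y_i\to Y_{i+1}$, $i\in\Z/5$. Their weights $w_i$ are $0,1,0,1,-1$, with sum $1$. By Lemma~\ref{free}, we have $\End(Y_i)=\Z$, and the groups $\Hom(Y_i,\Sigma^lY_j)$ are free and commute with extension of scalars.

For each $v:Y_{i+1}\to Y_i$ we have
\begin{equation}\label{zero}
vu_i=0\quad\text{and}\quad u_iv=0.
\end{equation}
Indeed, otherwise $u_i$ would be invertible over $\Q$. Its inverse would be homogeneous, so one of $\alpha,\beta,\omega$ would be invertible in $\per(A_\Q)$. The equalities \eqref{zero} persist over any ground ring. Put $Y=\bigoplus Y_i$ and $u=\sum u_i\in\End(Y)$. By \eqref{zero}, we have $u^5=0$.

\begin{prop}\label{domain}
Let $R$ be a domain and $x\in R$ a non-zero non-unit. Then the cone $X$ of $x-u:Y_R\to Y_R$ does not lie in $\add(\orb_{RQ})$.
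\end{prop}

\begin{proof}
Suppose that $\phi:X_{R_t}\to X^t$ specializes to the identity. Over $R_t$ we have triangles
\[
Y\xrightarrow{x-u}Y\xrightarrow{\ \iota\ }X_{R_t}\longrightarrow\Sigma Y,
\qquad
Y\xrightarrow{x-u^t}Y\xrightarrow{\ \iota^t\ }X^t\longrightarrow\Sigma Y,
\]
where $u^t=\sum t^{w_i}u_i$. The $R_t$-module $\Hom(Y,\Sigma Y)$ is free and $u^t$ is nilpotent, so composition with $\Sigma(x-u^t)$ is injective on it. Hence the composite of $\phi\iota$ with $X^t\to\Sigma Y$ is zero. We therefore find endomorphisms $\psi,\psi'$ of $Y$ over $R_t$ with
\[
\phi\iota=\iota^t\psi,\qquad \psi(x-u)=(x-u^t)\psi'.
\]
Let $c_i,c_i'\in R_t$ be the diagonal entries of $\psi,\psi'$. By \eqref{zero}, the diagonal of the second equation reads $xc_i=xc_i'$, so $c_i=c_i'$.

Choose a maximal ideal containing $x$, with residue field $k$. Over $k[t,t^{-1}]$, the component $Y_i\to Y_{i+1}$ of the same equation becomes $\bar c_{i+1}u_i=t^{w_i}\bar c_iu_i$. As $u_i$ is non-zero over $k$, we get $\bar c_{i+1}=t^{w_i}\bar c_i$. Going around the cycle gives $\bar c_0=t\bar c_0$, so $\bar c_0=0$.

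On the other hand, at $t=1$ we have $\iota=\iota\psi(1)$, so that $\psi(1)=1+(x-u)\eta$ for some $\eta\in\End(Y_R)$. By \eqref{zero}, this gives $\bar c_0(1)=1$, a contradiction.
\end{proof}

\begin{prop}\label{nilpotent}
If $R$ contains an element $\eps\ne0$ with $\eps^2=0$, then $\add(\orb_{RQ})\ne\cb_{RQ}$.
\end{prop}

\begin{proof}
Represent $\omega$ by a cocycle of $e_aBe_a$ of degree $2$ and weight $-1$. The class of $\omega^2$ lies in the free abelian group $\Hom(P,S^2P)$. Over $\Q$, this group becomes dual to $\Hom(SP_\Q,P_\Q)$, which vanishes because $P_\Q$ is simple projective and not injective. So $\omega^2$ is a coboundary.

Let $K=v_0\,e_aB\oplus v_1\,e_aB$, where $v_i$ is a cocycle of degree $i$, and let $d$ be its differential. Define a $B$-linear endomorphism $\xi$ of degree $1$ by
\[
\xi(v_0)=v_1,\qquad\xi(v_1)=v_0\omega.
\]
Then $d\xi+\xi d=0$, and $\xi^4=d\eta+\eta d$ for some $\eta$. We obtain dg $B_R$-modules
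\[
X_\pm=(K\ten R,\ d\pm\eps\xi).
\]

We first show that $X_+$ lies in the thick subcategory $\mathcal P$ generated by $B_R$ in the homotopy category of dg modules. The map $\xi$ defines morphisms $X_\pm\to\Sigma X_\mp$. Up to a shift, their cones are $K\ten R^2$ with differential
\[
d\ten1+\xi\ten\begin{pmatrix}\pm\eps&0\\1&\mp\eps\end{pmatrix}.
\]
The matrix is conjugate over $R$ to $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, so these cones lie in $\mathcal P$. Hence so does the cone of $\xi^8:X_+\to\Sigma^8X_+$. But on $X_+$, the map $\xi^4$ is homotopic to $-\eps(\xi\eta+\eta\xi)$, whose square is zero. So $\xi^8$ is null-homotopic, and $\Sigma X_+$ is a summand of its cone. Thus $X=X_+$ is perfect, and morphisms from it can be computed in the homotopy category.

Suppose that $X\in\add(\orb_{RQ})$. We have $X^t=(K\ten R_t,d+\eps\xi^t)$, where $\xi^t(v_0)=v_1$ and $\xi^t(v_1)=t^{-1}v_0\omega$. Let $E$ be the endomorphism complex of $K$. The morphism of Proposition~\ref{criterion} is given by an element $\phi\in E^0\ten R_t$ with
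\[
d\phi-\phi d=\eps(\phi\xi-\xi^t\phi).
\]
By Lemma~\ref{free}, $H^*(E)$ is free and there is a homotopy equivalence $q:E\to H^*(E)$ over $\Z$. Applying it, we get $\eps\, q(\phi\xi-\xi^t\phi)=0$ in the free $R$-module $H^1(E)\ten R_t$.

Choose a maximal ideal containing the annihilator of $\eps$, with residue field $k$. Over $k[t,t^{-1}]$, the element $\phi$ becomes a cocycle, and $\phi\xi=\xi^t\phi$ in cohomology. Let $c_0,c_1\in k[t,t^{-1}]$ be the classes of its diagonal entries. The two off-diagonal components of this equation are $c_1=c_0$ and $c_0\omega=t^{-1}c_1\omega$. Hence $c_0=0$. But $\phi$ specializes to the identity, so $c_0(1)=1$.
\end{proof}

Recall that a commutative ring is \emph{von Neumann regular} if it is reduced and of Krull dimension zero. The noetherian ones are the finite products of fields.

\begin{theo}\label{main}
Let $R$ be a commutative ring and $Q$ a finite acyclic quiver with at least one arrow. The following are equivalent:

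(1) the embedding $\orb_{RQ}\to\cc_{RQ}$ is an equivalence;

(2) the additive category $\orb_{RQ}$ admits a triangulated structure;

(3) each object of $\cc_{RQ}$ is a summand of an object of $\orb_{RQ}$;

(4) $R$ is von Neumann regular.
\end{theo}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Proposition~\ref{exotic}. Assume (3), so that $\add(\orb_{RQ})=\cb_{RQ}$. Then $R$ is reduced by Proposition~\ref{nilpotent}. Suppose that there are primes $\p\subsetneq\m$, and choose $x\in\m\setminus\p$. The cone of $x-u$ is a summand of an object of the orbit category over $R$, hence also over $R/\p$. This contradicts Proposition~\ref{domain}. So (4) holds.

Assume (4) and let $X\in\cc_{RQ}$. Each local ring $R_\p$ is a field, so $X_{R_\p}\cong\pi Z$ for a bounded complex $Z$ of finitely generated projective $R_\p Q$-modules. The complex and the isomorphism are defined over a neighbourhood of $\p$. The space $\Spec R$ is quasi-compact and has a basis of open and closed sets. So $R$ is a finite product of rings over each of which $X$ lies in the orbit category. Taking the direct sum gives (1).
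\end{proof}

\begin{cor}
For a principal ideal domain $R$ and a finite acyclic quiver $Q$, the embedding $\orb_{RQ}\to\cc_{RQ}$ is an equivalence if and only if $R$ is a field or $Q$ has no arrows.
\end{cor}

\begin{proof}
If $Q$ has no arrows, we may assume that it has one vertex. Then $\Gamma_R=R[v]$ with $v$ of degree $-2$, and $\cb_{RQ}=\per(R[v,v^{-1}])$ consists of $2$-periodic complexes with finitely generated cohomology modules. As $R$ is hereditary, such a complex $X$ is isomorphic to $\pi(H^0X\oplus\Sigma^{-1}H^1X)$. The other cases are covered by Theorem~\ref{main}.
\end{proof}

\begin{rem}\label{error}
For a complex $C$ over a hereditary ring $R$, one has
\[
H^0\rhom_R(C,R)\cong\Hom_R(H^0C,R)\oplus\Ext^1_R(H^1C,R).
\]
In \cite[Corollary~4.3]{KS}, this formula appears with $H^{-1}C$ in place of $H^1C$. The sign is essential to the proof of \cite[Theorem~5.1]{KS}, which implies that each object is a shift of the cone of a morphism in $\add(\Gamma_R)$. This already fails for one vertex and $R=\Z$: such a cone has torsion-free cohomology in odd degrees, so none of its shifts is $\pi(\Z/2\oplus\Sigma\Z/2)$. The proofs of both main results, \cite[Theorems~5.9 and~5.10]{KS}, use that theorem.
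\end{rem}

\section{Rigidity of Tor}

We need a variant of \cite[Proposition~2.8]{Dao} in which the ambient ring may be ramified. The argument is that of Lichtenbaum and Dao. It applies here because one of our two modules is resolved by a Koszul complex. The first lemma goes back to Serre and Lichtenbaum, cf.~\cite{Li}. We write $\ell$ for length.

\begin{lemma}\label{koszul}
Let $W$ be a noetherian local ring, $z=(z_1,\dots,z_s)$ a sequence in its maximal ideal and $L$ a finitely generated module. Suppose that the Koszul homology $H_i(z;L)$ has finite length for $i\ge1$. Then
\[
\chi_1(z;L)=\sum_{i\ge1}(-1)^{i-1}\ell(H_i(z;L))\ge0,
\]
with equality only if $H_i(z;L)=0$ for all $i\ge1$.
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Let $z'=(z_1,\dots,z_{s-1})$ and $H_i'=H_i(z';L)$. The exact sequences
\[
0\to H_i'/z_sH_i'\to H_i(z;L)\to(0:_{H'_{i-1}}z_s)\to0
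\]
show that $\dim H_i'\le1$ for $i\ge1$. Together with the formula \cite[A.2.7]{Fulton} for the difference between the lengths of the cokernel and the kernel of $z_s$, they give
\[
\chi_1(z;L)=\ell(0:_{H_0'}z_s)+\sum_\q\chi_1(z';L_\q)\,\ell(W/(\q,z_s)).
\]
Here $\q$ runs through the non-maximal primes in the support of $\bigoplus_{i\ge1}H_i'$. Each term of this sum is positive by induction, which proves the inequality.

If equality holds, then there is no such $\q$, and $z_s$ is regular on $L/z'L$. The kernel of the canonical surjection $(L/z'L)[X_1,\dots,X_{s-1}]\to\operatorname{gr}_{(z')}L$ is then supported at the maximal ideal and has no $z_s$-torsion, so it is zero. Thus $z'$ is quasi-regular, hence regular, on $L$. So $z$ is regular on $L$.
\end{proof}

Now suppose that $z$ is a regular sequence in $W$ and that $h\in(z)$ is a non-zero-divisor. Put $R'=W/(h)$ and $R=W/(z)$. Let $U'\subset\Spec R'$ be an open set whose complement has dimension $<s$ and meets $\Spec R$ only in the closed point. Let $\mathcal E$ be the class of finitely generated $R'$-modules which are locally free on $U'$.

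For $M\in\mathcal E$, the modules $M_i=\Tor_i^{R'}(M,R)$ have finite length for $i\ge1$. Since $\Tor^W_i(M,R)=H_i(z;M)$, the change of rings sequence reads
\begin{equation}\label{change}
\cdots\to M_{i-1}\to H_i(z;M)\to M_i\to M_{i-2}\to H_{i-1}(z;M)\to\cdots.
\end{equation}
It gives natural isomorphisms $M_i\cong M_{i-2}$ for large $i$. So Hochster's invariant \cite{Hochster}
\[
\theta(M)=\ell(M_{2e})-\ell(M_{2e+1}),\qquad e\gg0,
\]
is well defined, and additive on short exact sequences in $\mathcal E$.

\begin{lemma}\label{theta}
(1) The invariant $\theta$ vanishes on free modules and on modules supported outside $U'$.

(2) If the terms and the cohomology modules of a bounded complex $C$ lie in $\mathcal E$, then $\sum(-1)^j\theta(C^j)=\sum(-1)^j\theta(H^jC)$.

(3) If $M\in\mathcal E$ satisfies $\theta(M)=0$ and $M_1=0$, then $M_i=0$ for all $i\ge1$.
\end{lemma}

\begin{proof}
(1) This is clear for free modules. If $M$ is supported outside $U'$, all terms of \eqref{change} have finite length, and $\theta(M)=\sum_{i\ge0}(-1)^i\ell(H_i(z;M))$. As $\dim M<s$, this vanishes by Serre's theorem \cite[4.7.6]{BH}.

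(2) The class $\mathcal E$ is closed under kernels of surjections. By descending induction, it contains the cocycles and coboundaries of $C$. Now use additivity.

(3) Let $I$ be the image of $M_2\to M_0$, and let $L$ be a first syzygy of $M$ over $W$. Then $H_i(z;L)=H_{i+1}(z;M)$ for $i\ge1$, and these modules have finite length by \eqref{change}. Counting lengths in the part of \eqref{change} ending with $M_2\to I\to0$, we get
\[
\chi_1(z;L)+\ell(I)=\theta(M)+\ell(M_1)=0.
\]
By Lemma~\ref{koszul}, we have $I=0$ and $H_i(z;M)=0$ for $i\ge2$. So $M_2=0$, and $M_i$ embeds into $M_{i-2}$ for all $i\ge3$.
\end{proof}

\section{Rigid objects}

We recall the following results of Crawley-Boevey, see \cite{CB96} and \cite[Theorems~A--C and~4.1]{CB23}. For each real Schur root $\lambda$, there is a rigid $A$-lattice $L_\lambda$ of rank vector $\lambda$ with endomorphism ring $\Z$. For each field $k$, the $(L_\lambda)_k$ represent the indecomposable rigid $kQ$-modules. The groups $\Hom$ and $\Ext^1$ between these lattices are free and commute with extension of scalars.

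\begin{defi}
The \emph{standard objects} of $\per(A)$ are the $\Sigma^jL_\lambda$, $j\in\Z$. The \emph{standard objects} of $\per(B)$ are the $\pi L_\lambda$ and the $\pi\Sigma(e_aA)$, where $a$ is a vertex.
\end{defi}

Let $\Lambda$ be $A$ or $B$. For each field $k$, the map $T\mapsto T_k$ is a bijection from the standard objects to the isomorphism classes of indecomposable rigid objects of $\per(\Lambda_k)$; for $B$, see \cite[Section~1]{BMRRT}. The permutation of the standard objects of $\per(A)$ induced by $F$ over $k$ is described by the Coxeter transformation, so it does not depend on $k$. By \eqref{hom}, the dimension of $\Hom(T_k,\Sigma^jT'_k)$ is thus independent of $k$ in both cases. Consequently, for standard $T,T'$, all groups $\Hom(T,\Sigma^jT')$ are free and commute with extension of scalars.

Let $T=T_1\oplus\dots\oplus T_r$ be a sum of distinct standard objects and $E=\End(T)$. Each $\End(T_i)_\Q$ is local with residue field $\Q$, as in the proof of Theorem~\ref{gradable}. So the quotient of $E_\Q$ by its radical is $\Q^r$. The image of $E$ in $\Q^r$ is finite over $\Z$ and contains all idempotents. Hence $E$ has a nilpotent ideal $J$ with $E/J=\Z^r$.

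\begin{lemma}\label{local}
Let $R$ be noetherian, $U\subset\Spec R$ a connected open set and $X\in\per(\Lambda_R)$. Suppose that $X_{k(\p)}$ is rigid for all $\p\in U$. Then there is a rigid finite sum $T'$ of standard objects such that $X$ is isomorphic to $T'_R$ locally on $U$.
\end{lemma}

\begin{proof}
For $\p\in U$, there is a unique sum $T'$ of standard objects with $T'_{k(\p)}\cong X_{k(\p)}$, and it is rigid. By Lemma~\ref{nakayama}, the isomorphism lifts to $R_\p$, and so to a neighbourhood of $\p$. By uniqueness, $T'$ is a locally constant function of $\p$.
\end{proof}

From now on, a \emph{regular ring} is a noetherian ring whose local rings are regular. A rigid finitely generated module over such a ring is projective \cite{Jo}. The following is the analogue in the cluster category. Its proof is a form of Serre's reduction to the diagonal.

\begin{prop}\label{fibres}
If $R$ is regular and $X\in\cb_{RQ}$ is rigid, then $X_{k(\p)}$ is rigid for each prime $\p$.
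\end{prop}

\begin{proof}
Flat extension of scalars preserves rigidity. So we may assume that $(R,\m,k)$ is complete regular local, and we must show that $X_k$ is rigid. By Theorem~\ref{gradable}, we have $X=\pi Z$ with $Z\in\per(A_R)$. We use induction on $s=\dim R$. The case $s=0$ is trivial.

Let $s=1$ and $C_i=\rhom(Z,F^iZ)$, so that $H^1(C_i)=0$ for all $i$. By \eqref{serre}, we have $\rhom_R(C_i,R)\cong\Sigma^2C_{-1-i}$. The cohomology of this complex in degree $-1$ is zero and contains $\Ext^1_R(H^2C_i,R)$. So $H^2(C_i)$ is free and $H^1(C_i\ten^L_Rk)=0$. Thus $X_k$ is rigid.

Let $s\ge2$ and $U=\Spec R\setminus\{\m\}$. By induction, $X_{k(\p)}$ is rigid for $\p\in U$. By \eqref{hom}, so is $Z_{k(\p)}$. Lemma~\ref{local} gives a sum $T\in\per(A)$ of distinct standard objects such that $Z$ belongs to $\add(T_R)$ locally on $U$.

\smallskip
\emph{Step 1: the diagonal.} By Cohen's theorem, $R$ contains a complete discrete valuation ring $V$ with residue field $k$ and uniformizer $\varpi\in\m$. (Take a Cohen ring in mixed characteristic, and $k[[x_1]]$ otherwise.) A regular system of parameters $x_1,\dots,x_s$ gives a presentation $R=V[[x_1,\dots,x_s]]/(g)$ with $g\ne0$. Since $V/(g(0))=k$, the element $g(0)$ is a uniformizer. Put
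\[
W=R[[y_1,\dots,y_s]],\qquad z_i=y_i-x_i,\qquad h=g(y),\qquad R'=W/(h).
\]
The map $R'\to R=W/(z)$ has two $V$-algebra sections $p_1,p_2$, given by $p_1(x_i)=x_i$ and $p_2(x_i)=y_i$. Both $R'/p_1(\m)R'$ and $R'/p_2(\m)R'$ are isomorphic to $R/\varpi R$, which has dimension $s-1$. Let $U'$ be the set of primes of $R'$ containing neither $p_1(\m)$ nor $p_2(\m)$. We are then in the situation of Lemma~\ref{theta}. Represent
\[
C=\rhom_{A_{R'}}(p_1^*Z,p_2^*Z)
\]
by a bounded complex of finitely generated free $R'$-modules. We have $C\ten_{R'}R\cong\rhom(Z,Z)$, so $H^1(C\ten_{R'}R)=0$.

\smallskip
\emph{Step 2: $H^j(C)$ lies in $\mathcal E$ and $\theta(H^jC)=0$ for all $j$.} Put $E=\End(T)$, $N=\Hom(T_R,Z)$ and $N'=\Hom(Z,T_R)$. For an $E$-bimodule $G$ which is free of finite rank over $\Z$, define, with ordinary tensor products,
\[
\Phi(G)=p_2^*N\ten_{E_{R'}}G_{R'}\ten_{E_{R'}}p_1^*N'.
\]
Locally on $U$, the $E_R$-modules $N$ and $N'$ are projective. So $\Phi(G)$ lies in $\mathcal E$, and $\Phi$ preserves short exact sequences of such bimodules after restriction to $U'$. For $G=\Hom(T,\Sigma^jT)$, composition defines a map $\Phi(G)\to H^j(C)$. It is invertible on $U'$ because $Z$ lies in $\add(T_R)$ locally on $U$. By parts (1) and (2) of Lemma~\ref{theta}, we get $\theta(H^jC)=\theta(\Phi(G))$, and $\theta\circ\Phi$ is additive.

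The simple $E_\Q$-bimodules are one-dimensional. Intersecting $G$ with a composition series of $G_\Q$, we are reduced to the case $G=G_1\ten_\Z G_2$, where $G_1$ is a left and $G_2$ a right $E$-module, both free of rank one over $\Z$. Then
\[
\Phi(G)=p_2^*(N\ten_EG_1)\ten_{R'}p_1^*(G_2\ten_EN').
\]
The two $R$-modules in parentheses are locally free on $U$. As $R$ is regular local, they have finite free resolutions $K_1$ and $K_2$. The bounded free complex $p_2^*K_1\ten_{R'}p_1^*K_2$ has cohomology $\Phi(G)$ in degree $0$, and its other cohomology is supported outside $U'$. Hence $\theta(\Phi(G))=0$.

\smallskip
\emph{Step 3: $p_1^*Z\cong p_2^*Z$.} Let $M$ be the cokernel of $d^1:C^1\to C^2$. By Step~2, the complex $C$ is locally split on $U'$, so $M\in\mathcal E$. Lemma~\ref{theta}(2), applied to $\cdots\to C^1\to C^2\to0$, gives $\theta(M)=0$. Moreover, $\Tor_1^{R'}(M,R)$ is a quotient of $H^1(C\ten_{R'}R)=0$. By Lemma~\ref{theta}(3), we have $\Tor_i^{R'}(M,R)=0$ for all $i\ge1$. So the sequence
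\[
0\to\ker d^1\to C^1\to C^2\to M\to0
\]
stays exact after tensoring with $R$. This gives $H^1(C)\ten_{R'}R=H^1(C\ten_{R'}R)=0$, whence $H^1(C)=0$. Now
\[
0\to\ker d^0\to C^0\to C^1\to C^2\to M\to0
\]
is exact, and it too stays exact after tensoring with $R$. Hence $H^0(C)\to\End(Z)$ is surjective. A lift of the identity is an isomorphism $p_1^*Z\to p_2^*Z$ by Lemma~\ref{nakayama}.

\smallskip
Finally, since $s\ge2$, there is a non-maximal prime $\q$ of $R'$ containing $p_2(\m)$. It does not contain $p_1(\m)$, so $\p=p_1^{-1}(\q)$ lies in $U$. By Step~3, the objects $X_k$ and $X_{k(\p)}$ become isomorphic over the field $k(\q)$. The second is rigid, hence so is the first.
\end{proof}

\begin{theo}\label{classification}
Let $R$ be a noetherian ring with connected spectrum and $X\in\cb_{RQ}$. The following are equivalent:

(1) $X_{k(\p)}$ is rigid for each prime $\p$;

(2) there are distinct standard objects $T_1,\dots,T_r$ with rigid sum, and non-zero finitely generated projective $R$-modules $M_1,\dots,M_r$, such that
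\[
X\cong\bigoplus_{i=1}^r(T_i)_R\ten_RM_i.
\]
The pairs $(T_i,M_i)$ are then unique up to order and isomorphism, and $X$ is a rigid object of $\orb_{RQ}$. If $R$ is regular, every rigid object of $\cb_{RQ}$ is of this form.
\end{theo}

\begin{proof}
An object as in (2) lies in the orbit category, is rigid, and remains rigid under any extension of scalars. Assume (1). Let $T_1,\dots,T_r$ be the distinct summands of the object $T'$ of Lemma~\ref{local}. They are determined by any fibre of $X$. Put $T=\bigoplus T_i$ and $E=\End(T)$. The finitely generated $E_R$-module $\Hom(T_R,X)$ is projective locally on $\Spec R$, hence projective. So there is a morphism $X'\to X$ with $X'\in\add(T_R)$ which becomes invertible under $\Hom(T_R,?)$. It is invertible locally, hence invertible.

The objects of $\add(T_R)$ correspond to the finitely generated projective $E_R$-modules. These are determined by their reductions modulo the nilpotent ideal $J_R$, that is, by $r$-tuples $(M_i)$ of projective $R$-modules. The tuple $(M_i)$ is realized by the object in (2). This proves (2) and the uniqueness. The last statement is Proposition~\ref{fibres}.
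\end{proof}

\begin{cor}\label{bijection}
Let $R$ be a regular ring over which all finitely generated projective modules are free, and let $R\to k$ be a homomorphism to a field. Then $X\mapsto X_k$ is a bijection between the isomorphism classes of indecomposable rigid objects of $\cc_{RQ}$ and of $\cc_{kQ}$.
\end{cor}

This applies to principal ideal domains, so the statement of \cite[Theorem~5.9]{KS} is correct. It also applies to all regular local rings and, by the Quillen--Suslin theorem, to polynomial rings over principal ideal domains.

\begin{example}\label{singular}
B\"ohmler and Marczinzik \cite[Theorem~3.1]{BM} exhibit, with a computer verification, a finite-dimensional commutative local self-injective algebra $R$ and a finitely generated non-free module $N$ with $\Ext^1_R(N,N)=0$. Let $K$ be the part in degrees $-2,-1,0$ of the minimal free resolution of $N$, and let $C$ be the endomorphism complex of $K$. A chain map $K\to\Sigma K$ extends to the whole resolution, where it is null-homotopic, and the homotopy restricts to $K$. So $H^1(C)=0$. Since $C$ is self-dual and $R$ is self-injective, we also have $H^{-1}(C)=0$.

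Let $Q$ be of type $A_2$ and $T$ a standard object of $\per(B)$. The group $\Hom(T,\Sigma^jT)$ vanishes unless $j\equiv0$ or $2$ modulo $5$. As $C$ lies in degrees $-2,\dots,2$, the object $X=T_R\ten_RK$ satisfies
\[
\Hom(X,\Sigma X)=\bigoplus_j\Hom(T,\Sigma^jT)\ten H^{1-j}(C)=0.
\]
But over the residue field $k$, it has the summand $T_k\oplus\Sigma T_k$, which is not rigid. So the last statement of Theorem~\ref{classification} fails for this Gorenstein ring.
\end{example}

\section{Cluster-tilting mutation}

Let $R$ be a regular ring with connected spectrum and $n$ the number of vertices of $Q$. We call the standard objects $T_i$ of Theorem~\ref{classification} the \emph{constituents} of the rigid object $X$. Each $M_i$ is a projective generator over $R$. So two rigid objects $X,X'$ have the same constituents if and only if $\add(X)=\add(X')$. We consider rigid objects up to this equivalence.

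\begin{defi}
A rigid object is \emph{cluster-tilting} if it has $n$ constituents. Two cluster-tilting objects are related by a \emph{mutation} if they share exactly $n-1$ constituents.
\end{defi}

For a principal ideal domain, this agrees with \cite[Definition~6.1]{KS} up to multiplicities.

\begin{theo}
(1) For each homomorphism $R\to k$ to a field, $X\mapsto X_k$ induces a bijection between the equivalence classes of rigid objects of $\cc_{RQ}$ and of $\cc_{kQ}$. The maximal rigid objects are the cluster-tilting objects.

(2) A rigid object with $n-1$ constituents has exactly two cluster-tilting completions. If $T,T^*$ are the added constituents, then $\Hom(T_R,\Sigma T^*_R)$ is free of rank one. A generator defines a triangle
\[
T^*_R\longrightarrow Y_R\longrightarrow T_R\longrightarrow\Sigma T^*_R,
\]
where $Y$ is a sum of copies of the $n-1$ given constituents and does not depend on $R$.

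(3) Each cluster-tilting object is obtained from $\Gamma_R$ by a finite sequence of mutations.
\end{theo}

\begin{proof}
By Theorem~\ref{classification}, the equivalence classes of rigid objects correspond to the finite sets of standard objects with rigid sum, compatibly with inclusion. These sets do not depend on $R$, and neither do the ranks of the free modules $\Hom(T_R,\Sigma T'_R)$. So all claims except the one on the triangle follow from the case of an algebraically closed field, treated in \cite[Sections~3, 5 and~7]{BMRRT} and \cite{HU}.

Form the triangle $T^*\to Y\to T\to\Sigma T^*$ over $\Z$ using a generator. Over each algebraically closed field it does not split, so it is the exchange triangle of \cite[Section~6]{BMRRT}. Its middle term is then a sum of copies of the given constituents, and in particular is rigid. Theorem~\ref{classification} for $\Z$ shows that $Y$ itself is such a sum. It remains to extend scalars to $R$.
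\end{proof}

\end{document}
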